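\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathds{1}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bq}{\bar q}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Rmk}[Theo]{Remark}

\begin{document}
\title{The all-time maximum for branching Brownian motion with absorption conditioned on survival: arbitrary starting points and optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching Brownian motion with critical drift and absorption at the origin, conditioned to survive until a large time $t$. Maillard and Schweinsberg found the joint limit law of the height and the time of its all-time maximum when the offspring number $\xi$ has finite variance and the initial particle is much more than $t^{1/6}$ below the critical level. We find the limit law for every starting point. We also show that their theorem holds if and only if $\E[\xi;\xi>n]=o((\log n)^{-5/2})$. After a change of centering, the condition $\E[\xi;\xi>n]=o((\log n)^{-2})$ is enough, and this weaker condition is necessary even for the corresponding law of large numbers.

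Keywords: branching Brownian motion, Yaglom limit theorem, Feynman--Kac formula, heavy-tailed offspring distribution

MSC 2020 classification: 60J80, 60J70, 60F05
\end{abstract}

\section{Introduction}

This paper concerns branching Brownian motion with absorption at the critical drift, a model that goes back to Kesten \cite{kesten}. One particle starts at $x>0$. Particles perform independent Brownian motions with drift $-1$ and are removed when they hit zero. At rate $\beta$, a particle is replaced by a random number of children, distributed as $\xi$. We suppose that $\E[\xi]=m+1\in(1,\infty)$ and that $\beta=1/(2m)$. No other moment of $\xi$ is assumed finite. The extinction time $\zeta$ is then almost surely finite.

Let $M(s)$ be the position of the highest particle at time $s$, with $M(s)=-\infty$ after extinction. Let $\MM=\sup_{s\ge0}M(s)$, and let $\mm$ be the first time at which this value is attained. Put
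\[
L_t=ct^{1/3},\qquad c=\Big(\frac{3\pi^2}{2}\Big)^{1/3},\qquad \theta_t=\frac{3t}{\sqrt{L_t}}=\frac{2L_t^{5/2}}{\pi^2}.
\]
Maillard and Schweinsberg \cite[Theorem 1]{ms23} proved that if $\xi$ has finite variance and $L_t-x\gg t^{1/6}$, then conditional on $\zeta>t$,
\begin{equation}\label{MS}
\Big(\frac{L_t-\MM}{\sqrt{L_t}},\frac{\mm}{\theta_t}\Big)\Rightarrow(R,UR)\qquad\text{as }t\to\infty.
\end{equation}
Here $\P(R>r)=e^{-r^2}$, and $U$ is uniform on $[0,1]$ and independent of $R$. The two scales are of order $t^{1/6}$ and $t^{5/6}$. We remove the assumption on $x$, and we replace the assumption on $\xi$ by a necessary and sufficient one.

We need some further notation. Let $\bq>0$ be the survival probability of the Galton--Watson process with offspring number $\xi$. Write
\[
u(t,x)=\P_x(\zeta>t),
\]
and define the \emph{front} $\ell_t$ by $u(t,\ell_t)=\bq/2$. We will see in section \ref{prelimsec} that this determines $\ell_t$. For $\alpha>0$, consider the condition
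\begin{equation}\tag{H$_\alpha$}
\E[\xi\1_{\xi>n}]=o\big((\log n)^{-\alpha}\big)\qquad\text{as }n\to\infty,
\end{equation}
which is weaker than $\E[\xi(\log^+\xi)^\alpha]<\infty$. We write $f\sim g$, $f\ll g$ and $f\asymp g$ when $f/g$ tends to one, tends to zero, and stays bounded away from zero and infinity. The constants $C$ and $C_\eps$ may change from line to line. Parameters such as $x$ may depend on $t$, and all limit statements also hold along sequences $t\to\infty$. They are therefore uniform over the stated ranges.

\subsection{Main Results}

For starting points near the front, the limit involves the \emph{free} process, which starts from $0$ and has no absorption. Denote its law by $\P^\circ$, and the height and time of its maximum by $(\MM^\circ,\mm^\circ)$. Let $\cN_a$ be the number of particles that reach $-a$ if particles are stopped there, and let $\Phi_a(v)=1-\E^\circ[(1-v)^{\cN_a}]$. By results of Neveu \cite{neveu}, proved for every offspring law with finite mean in \cite[Section 3]{maillard}, $\cN_a$ is finite and there is a smooth increasing bijection $\psi:\R\to(0,\bq)$ such that $\psi(0)=\bq/2$ and
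\begin{equation}\label{wave}
\Phi_a(\psi(z))=\psi(z+a),\qquad \tfrac12\psi''-\psi'+F(\psi)=0,
\end{equation}
where $F(v)=\beta(1-v-\E[(1-v)^\xi])$. Set $\psi(\infty)=\bq$. For $z\in(-\infty,\infty]$, the bounded martingale
\[
\Psi_{z,a}=1-(1-\psi(z-a))^{\cN_a}
\]
has a limit $\Psi_z$ as $a\to\infty$, with mean $\psi(z)$. In particular, $\Psi_\infty$ is the indicator that the free process survives.

Finally, let $U'$ be uniform on $[0,1]$ and let $Z$ be standard normal, with $R,U,U',Z$ independent. Put $T'=(1-U')^2/Z^2$.

\begin{Theo}\label{th:main}
Assume {\rm(H$_2$)}. Then $\ell_t\sim L_t$. Let $x>0$ depend on $t$, and put $y=\ell_t-x$. Conditional on $\zeta>t$, the following hold as $t\to\infty$.
\begin{enumerate}
\item If $y/\sqrt{L_t}\to\infty$, then
\[
\Big(\frac{\ell_t-\MM}{\sqrt{L_t}},\frac{\mm}{\theta_t}\Big)\Rightarrow(R,UR).
\]
\item If $y/\sqrt{L_t}\to\kappa\in(0,\infty)$, then in $\R\times[0,\infty]^2$,
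\[
\Big(\frac{\ell_t-\MM}{\sqrt{L_t}},\frac{\mm}{\theta_t},\frac{\mm}{y^2}\Big)\Rightarrow
\begin{cases}(R,UR,\infty)&\text{if }R<\kappa U',\\ (\kappa U',0,T')&\text{otherwise.}\end{cases}
\]
\item If $y\to\infty$ and $y/\sqrt{L_t}\to0$, then
\[
\Big(\frac{\ell_t-\MM}{y},\frac{\mm}{y^2}\Big)\Rightarrow(U',T').
\]
\item If $x-\ell_t\to z\in(-\infty,\infty]$, then the law of $(\MM-x,\mm)$ converges in total variation to the law of $(\MM^\circ,\mm^\circ)$ under the measure $\psi(z)^{-1}\Psi_z\,d\P^\circ$.
\end{enumerate}
\end{Theo}

Every sequence of starting points has a subsequence that falls under one of these four cases. In case 2, the time of the maximum is of order $t^{1/3}$ or of order $t^{5/6}$, each with positive probability. If $\xi$ has finite variance, then $\ell_t-L_t$ converges to a constant by \cite[Theorem 1.3]{ms20}, so $\ell_t$ may be replaced by $L_t$ throughout, with a shift of $z$ in case 4.

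The second theorem shows that the moment conditions are optimal.

\begin{Theo}\label{th:optimal}
Let $x>0$ be fixed, and condition on $\zeta>t$.
\begin{enumerate}
\item We have $\MM/L_t\to1$ in probability if and only if {\rm(H$_2$)} holds.
\item The convergence \eqref{MS} holds if and only if {\rm(H$_{5/2}$)} holds. In that case $\ell_t=L_t+o(t^{1/6})$, and \eqref{MS} holds for all starting points with $L_t-x\gg t^{1/6}$.
\end{enumerate}
\end{Theo}

\begin{Rmk}
Suppose $\P(\xi=n)\asymp n^{-2}(\log n)^{-\alpha-1}$ with $\alpha>0$. Then \eqref{MS} holds exactly when $\alpha>5/2$. For $2<\alpha\le5/2$, the same limit is obtained around $\ell_t$, but not around $L_t$. For $\alpha\le2$, even $\MM/L_t\to1$ fails. We do not identify a limit law when {\rm(H$_2$)} fails.
\end{Rmk}

Theorem \ref{th:main} is proved in section \ref{maxsec}, and Theorem \ref{th:optimal} in section \ref{optsec}.

\subsection{Related work and comments}

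Kesten's bounds on the survival probability were sharpened by Berestycki, Berestycki and Schweinsberg \cite{bbs14}. Maillard and Schweinsberg \cite{ms20} then obtained exact asymptotics and Yaglom-type theorems for offspring laws with finite variance. The closest work to ours is \cite{ms23}, where \eqref{MS} is deduced from \cite{ms20} by comparing the conditioned process with a spine that moves as a Brownian taboo process. The explanation of $(R,UR)$ through a Poisson process and a triangle is taken from that paper. Our proofs do not use the results of \cite{ms20,ms23}.

A condition of the form (H$_2$) was found by Mallein \cite{mallein}. He showed that it is necessary and sufficient for the $n^{1/3}$ asymptotics of the consistent maximal displacement of a branching random walk. The relation between (H$_2$) and $\ell_t\sim L_t$ below is the continuous counterpart of his theorem. See Roberts \cite{roberts} for finer results on the consistent maximal displacement of binary branching Brownian motion. Condition (H$_2$) is weaker than $\E[\xi(\log^+\xi)^2]<\infty$, which characterizes the nondegeneracy of the derivative martingale \cite{yangren}. To our knowledge, the threshold $5/2$ has not appeared before for this process.

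Offspring laws with logarithmic tails lead to Fisher--KPP nonlinearities with a logarithmic singularity at zero. Bouin and Henderson \cite{bh} studied the position of the front for such equations on the whole line. We use two classical tools from this area: the link between branching Brownian motion and the equation, due to McKean \cite{mckean}, and the principle of Kolmogorov, Petrovskii and Piskunov \cite{kpp} that a solution started from a step is steeper than the travelling wave.

\subsection{The gap between the maximum and the front}

For $0\le s<t$, let
\[
D(s)=\inf_{r\le s}\big(\ell_{t-r}-M(r)\big)
\]
be the smallest gap so far between the highest particle and the front. The next proposition, proved in section \ref{gapsec}, gives the finite-dimensional distributions of $D$ on the time scale $\theta_t$.

\begin{Prop}\label{prop:gap}
Assume {\rm(H$_2$)}, and suppose $y=\ell_t-x\to\infty$. Fix $0=\sigma_0<\sigma_1<\dots<\sigma_J$. Let $a_1\ge\dots\ge a_J\ge0$ depend on $t$, with $a_1=O(\sqrt{L_t})$ and $\limsup a_1/y<1$. Then
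\[
\P_x\big(D(\sigma_j\theta_t)>a_j\text{ for all }j\,\big|\,\zeta>t\big)=\Big(1-\frac{a_1}{y}\Big)\exp\Big(-2\sum_{j=1}^J(\sigma_j-\sigma_{j-1})\frac{a_j}{\sqrt{L_t}}\Big)+o(1).
\]
\end{Prop}

\subsection{Sketch of the argument}

The function $e^{-x}u(t,x)$ solves a heat equation with a killing term. The killing is strong above $\ell_t$, and at distance $y$ below $\ell_t$ its rate is roughly $\E[\xi;\xi>e^y]$. The function therefore decays at a rate $\lambda(\ell_t)$, where $\lambda(K)$ is the principal eigenvalue of a Schr\"odinger operator on $(0,K)$. If we forbid particles to come within distance $a$ of the front, the rate becomes $\lambda(\ell_t-a)$. Under (H$_2$), we have $\lambda'(K)\sim-\pi^2/K^3$, so the constraint costs an extra $\pi^2a/L_t^3$ per unit time. This gives the exponential factor in Proposition \ref{prop:gap}. The factor $1-a_1/y$ is a ratio of eigenfunctions, and it is also the probability that a three-dimensional Bessel process started from $y$ stays above $a_1$.

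The position of the front is more sensitive to the tail of $\xi$, because it depends on $\lambda$ itself through $\ell_t\approx\int^t\lambda(\ell_s)\,ds$. A tail of order $y^{-\alpha}$, with $2<\alpha<3$, adds about $K^{-\alpha}$ to $\lambda(K)$. This moves the front by about $L_t^{3-\alpha}$, which is negligible compared with $\sqrt{L_t}$ exactly when $\alpha>5/2$.

\section{Estimates for survival and hitting probabilities}\label{prelimsec}

In this section, (H$_2$) is assumed only where we say so. For $v\in[0,1]$ and $y\ge0$, let
\[
G(v)=\frac v2-F(v),\qquad g(v)=\frac{G(v)}{v}=\int_0^1G'(rv)\,dr,\qquad \rho(y)=G'(e^{-y}).
\]
The function $G'(v)=\beta\E[\xi(1-(1-v)^{\xi-1})]$ is continuous and increasing, and it vanishes at zero. Hence $g$ is increasing, and
\begin{equation}\label{gG}
(1-\eps)G'(\eps v)\le g(v)\le G'(v)\qquad\text{for }0<\eps<1.
\end{equation}
Also $C^{-1}\E[\xi;\xi>2e^y]\le\rho(y)\le Ce^{-y/2}+C\E[\xi;\xi>e^{y/2}]$. Thus $\rho$ decreases to zero, and (H$_\alpha$) is equivalent to $\rho(y)=o(y^{-\alpha})$.

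Throughout, $B$ denotes Brownian motion without drift. The first lemma is a standard Feynman--Kac formula.

\begin{Lemma}\label{lem:FK}
Let $\Gamma_2\subset\Gamma_1$ be closed subsets of $[0,\infty)^2$. Let $v_i(s,x)$ be the probability that, for the process started from $x$ at time $s$, a living particle visits the space-time set $\Gamma_i$. Set $v_i(s,0)=0$, and put
\[
W=e^{-x}(v_1-v_2),\qquad V=\int_0^1G'\big(v_2+r(v_1-v_2)\big)\,dr.
\]
Then $g(v_1)\le V\le G'(v_1)$, and $V=g(v_1)$ if $\Gamma_2$ is empty. If $B_s=x$ and $\tau\ge s$ is a stopping time no later than the first time $r$ at which $B_r=0$ or $(r,B_r)\in\Gamma_1$, then
\[
W(s,x)=\E\Big[e^{-\int_s^\tau V(r,B_r)\,dr}\,W(\tau,B_\tau)\Big].
\]
\end{Lemma}

\begin{proof}
The bounds on $V$ follow from the monotonicity of $G'$. Let $Y$ be Brownian motion with drift $-1$. Conditioning on the first branching event shows that $v_i(r,Y_r)+\int_s^rF(v_i(r',Y_{r'}))\,dr'$ is a martingale until $Y$ reaches $0$ or $\Gamma_1$. Since $F(v_1)-F(v_2)=(\frac12-V)(v_1-v_2)$, the process $(v_1-v_2)(r,Y_r)\exp(\int_s^r(\frac12-V))$ is a martingale as well. Removing the drift by Girsanov's theorem gives the formula for bounded $\tau$. The general case follows by bounded convergence.
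\end{proof}

For $0\le x\le K$, let $\phi_K(x)=\P_x(\MM\ge K)$.

\begin{Lemma}\label{lem:hit}
Let $0<x\le K$ and $y=K-x$. Then $\phi_K(x)\le(x/K)e^{-y}$. For $K\ge1$ and $\eps>0$,
\begin{equation}\label{philow}
\phi_K(x)\ge C_\eps^{-1}(x\wedge1)e^{-(1+\eps)y}.
\end{equation}
Under {\rm(H$_2$)},
\begin{equation}\label{philow2}
\phi_K(x)\ge C^{-1}(x/K)(1+y)^{-1}e^{-y}.
\end{equation}
Finally, let $T\ge K^2$ and $K'>0$. The probability that no particle reaches $K$ before time $T$, and that $M(s)\ge K'$ for some $s\ge T$, is at most
\begin{equation}\label{late}
C(x/K)\,e^{x-K'}e^{-\pi^2T/(2K^2)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\chi(x)=e^{K-x}\phi_K(x)$, and let $\tau$ be the exit time of $B$ from $(0,K)$. By Lemma \ref{lem:FK},
\[
\chi(x)=\E_x\big[e^{-\int_0^\tau g(\phi_K(B_r))\,dr};\,B_\tau=K\big].
\]
This gives the upper bound, and hence $g(\phi_K(x))\le\rho(K-x)$.

If $2\rho(K-x')\le\omega^2$, then stopping $B$ when it leaves $(0,x')$ gives $\chi(x)\ge\chi(x')\sinh(\omega x)/\sinh(\omega x')$ for $x\le x'$. Choose $y_0$ with $2\rho(y_0)\le\eps^2$. Using $x'=K$ and $\omega^2=2\rho(0)$ proves \eqref{philow} for $y\le y_0+1$. Using $x'=K-y_0$ and $\omega=\eps$ then proves it for larger $y$.

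Conditional on $B_\tau=K$, the expected occupation density of $B$ at $K-z$ is at most $2(z\wedge y)$. By Jensen's inequality,
\[
\chi(x)\ge\frac xK\exp\Big(-2\int_0^\infty(z\wedge y)\rho(z)\,dz\Big),
\]
which implies \eqref{philow2} when $\rho(z)=o(z^{-2})$.

A particle at $z$ has a descendant that reaches $[K',\infty)$ with probability at most $e^{z-K'}$. By the many-to-one formula, the last probability in the lemma is therefore at most $e^{x-K'}\P_x(\tau>T)$. The sine expansion of $\P_x(\tau>T)$ gives \eqref{late}.
\end{proof}

The function $u$ is continuous on $(0,\infty)\times[0,\infty)$, nonincreasing in $t$ and nondecreasing in $x$. It satisfies $u(t,0)=0$ and $u(t,\infty)\ge\bq$. The many-to-one formula gives
\begin{equation}\label{crude}
u(t,x)\le e^x\,\P_x(B>0\text{ on }[0,t])\le xe^xt^{-1/2}.
\end{equation}
If a particle has descendants alive $t$ time units later, then $\zeta>t$. Applying this to the particles that first reach a lower level, or to the first particle that reaches a higher level, we get
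\begin{equation}\label{compare}
u(t,x+a)\ge\Phi_a(u(t,x)),\qquad u(t,x)\ge\phi_K(x)u(t,K)\quad(x\le K).
\end{equation}
By \eqref{wave}, the first inequality shows that $\ell_t$ is unique and that
\begin{equation}\label{steep}
u(t,x)\le\psi(x-\ell_t)\ \text{ for }x\le\ell_t,\qquad u(t,x)\ge\psi(x-\ell_t)\ \text{ for }x\ge\ell_t.
\end{equation}
The function $t\mapsto\ell_t$ is continuous and nondecreasing, and it tends to infinity. From now on, we write
\[
w_t(x)=e^{-x}u(t,x),\qquad n_t=\|w_t\|_{2},
\]
where the norm is that of $L^2(0,\infty)$.

\begin{Lemma}\label{lem:apriori}
For $\eps>0$ and $0<x\le x'\le\ell_t$ with $x'\ge1$,
\begin{equation}\label{harnack}
C_\eps^{-1}(x\wedge1)e^{-\eps(x'-x)}\le\frac{w_t(x)}{w_t(x')}\le C_\eps e^{\eps(x'-x)}.
\end{equation}
Under {\rm(H$_2$)}, we have $\psi(-y)\le C(2+y)^2e^{-y}$ for $y\ge0$. Moreover, if $y=\ell_t-x\ge0$, then
\begin{equation}\label{wbounds}
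C^{-1}(x/\ell_t)(1+y)^{-1}\le e^{\ell_t}w_t(x)\le C(2+y)^2.
\end{equation}
\end{Lemma}

\begin{proof}
The function $H(y)=e^y\psi(-y)$ is positive and solves $H''=2g(\psi(-y))H$. So $r=H'/H$ solves $r'=o(1)-r^2$ as $y\to\infty$ without blowing up, which forces $r(y)\to0$. Now write $u(t,x)=\psi(z)$. By \eqref{compare}, we have $\psi(z+x'-x)\le u(t,x')\le\psi(0)$, and the upper bound in \eqref{harnack} follows. The lower bound follows from \eqref{compare} and \eqref{philow}.

Under (H$_2$), we have $g(\psi(-y))\le\rho(y/2)\le y^{-2}$ for large $y$. Comparison with the solution $y^2$ of $H''=2y^{-2}H$ gives $H(y)\le C(2+y)^2$. Then \eqref{wbounds} follows from \eqref{philow2}, \eqref{compare} and \eqref{steep}.
\end{proof}

The last lemma of this section concerns the process without conditioning. It will be used to locate the time of the maximum in cases 2 and 3.

\begin{Lemma}\label{lem:time}
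For all $x,T>0$, we have $\P_x(\mm>T\,|\,\MM)\le(\MM-x)/\sqrt T$ almost surely.
\end{Lemma}

\begin{proof}
Let $K>x$ and $\eps>0$, and let $\tau_K$ be the first time that a particle reaches $K$. By Lemma \ref{lem:FK}, the nonnegative function $\chi(z)=e^{-z}(\phi_K(z)-\phi_{K+\eps}(z))$ solves $\chi''=2V\chi$ on $(0,K)$, where $V$ is the potential associated with $v_1=\phi_K$ and $v_2=\phi_{K+\eps}$. Since $\chi(0)=0$, we have $\chi'\ge0$.

Apply Lemma \ref{lem:FK} again, adding $[0,T]\times[K,\infty)$ to $\Gamma_2$. This increases $v_2$, and so it increases the potential. Therefore
\[
\P_x(\tau_K>T,\ K\le\MM<K+\eps)\le e^x\,\E_x\big[e^{-\int_0^TV(B_r)\,dr}\chi(B_T);\,B\in(0,K)\text{ on }[0,T]\big].
\]
The right-hand side is $e^x\chi(x)=\P_x(K\le\MM<K+\eps)$ times the probability that the diffusion with drift $\chi'/\chi$ has not reached $K$ by time $T$. The drift is nonnegative, so this probability is at most the corresponding one for $B$, which is at most $(K-x)/\sqrt T$.

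Multiply by $f(K)$, where $f\ge0$ is continuous with compact support in $(x,\infty)$, and sum over $K\in\eps\mathbb Z$. As $\eps\to0$, the hitting time of $\eps\lfloor\MM/\eps\rfloor$ tends to $\mm$. Fatou's lemma gives $\E_x[f(\MM);\mm>T]\le\E_x[f(\MM)(\MM-x)]/\sqrt T$. This proves the lemma, since $\MM>x$ almost surely.
\end{proof}

\section{Brownian motion in an interval with a small potential}\label{specsec}

We assume (H$_2$) in sections \ref{specsec} to \ref{maxsec}. Define the nonincreasing functions
\[
\rho^+(y)=G'\big(1\wedge C_0(2+y)^2e^{-y}\big),\qquad \rho^-(y)=g\big(C_0^{-1}(2+y)^{-2}e^{-y}\big),
\]
and define potentials on $(0,K)$ by
\[
Q_K^+(x)=\rho^+(K-x),\qquad Q_K^-(x)=\rho^-(K-x)\1_{x\ge1}.
\]
By \eqref{philow2} and Lemma \ref{lem:apriori}, we can fix $C_0\ge1$ so large that for $0<x<K$,
\begin{equation}\label{Qchoice}
G'\big((2/\bq)\psi(x-K)\big)\le Q_K^+(x),\qquad g\big((\bq/4)\phi_K(x)\big)\ge Q_K^-(x).
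\end{equation}
We have $\rho^-\le\rho\le\rho^+$, and $\rho^+(y)\le\rho(y/2)=o(y^{-2})$ for large $y$.

Let $A$ be large and $b=C\log A$. By \eqref{gG}, we have $\rho^+(y)\le\rho(y-b)$ and $\rho^-(y)\ge(1-1/A)\rho(y+b)$ on $[A,2A]$. The integral of $\rho^+-\rho^-$ over this interval is thus at most $(2b+1)\rho(A-b)$. Summing over dyadic intervals gives
\begin{equation}\label{Qdiff}
\int_0^yz^2\big(\rho^+(z)-\rho^-(z)\big)\,dz\le C\log^2(2+y).
\end{equation}

Consider the operator $-\frac12\partial_x^2+Q_K^\pm$ on $(0,K)$ with Dirichlet boundary conditions. Denote its semigroup by $\cS_T^{K,\pm}$, its principal eigenvalue by $\lambda_K^\pm$, and its positive eigenfunction of norm one by $h_K^\pm$. Functions on $(0,K)$ are extended by zero. We also write
\[
\lambda(K)=\lambda_K^+,\qquad k_K^\pm(y)=h_K^\pm(K-y),\qquad e_K(x)=\sqrt{2/K}\,\sin(\pi x/K)\1_{0<x<K}.
\]
The function $\lambda(K)$ is decreasing.

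\begin{Lemma}\label{lem:spec}
Let $K\to\infty$ and $K'\sim K$. The following hold for any choice of signs.
\begin{enumerate}
\item[(a)] We have $0\le\lambda_K^+-\lambda_K^-\le CK^{-3}\log^2K$, and
\begin{gather}
\rho(K)\le\lambda(K)-\frac{\pi^2}{2K^2}\le\frac{C}{K^3}\int_0^Ky^2\rho^+(y)\,dy=o(K^{-2}),\label{lambda}\\
\lambda(K)-\lambda(K')=(1+o(1))\,\pi^2(K'-K)/K^3.\label{lambdadiff}
\end{gather}
\item[(b)] We have $\|h_K^\pm-e_K\|_2\to0$, and $h_K^\pm/e_K\to1$ uniformly on $(0,(1-\eps)K]$ for each $\eps>0$. For $0<y<K$ and $0<z\le K/5$,
\[
k_K^\pm(y)\le CK^{-3/2}y,\qquad k_K^\pm(y)\le C(1+y/z)^{3/2}k_K^\pm(z).
\]
\item[(c)] We have $k_{K'}^\pm(y)\asymp k_K^\pm(y)$ for $0<y\le K/5$. If $x>0$, $K-x\to\infty$ and $K'-x\asymp K-x$, then
\[
\frac{h_{K'}^\pm(x)}{h_K^\pm(x)}\sim\frac{K'-x}{K-x}.
\]
\item[(d)] For $T\ge2K^2$ and $f\in L^2$, writing $h=h_K^\pm$, we have the pointwise bound
\[
\big|e^{\lambda_K^\pm T}\cS_T^{K,\pm}f-\langle h,f\rangle h\big|\le Ce^{-T/K^2}\|f\|_2\,h.
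\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We drop indices when there is no ambiguity. Using $e_K$ as a test function, and the bound $Q_K^+\ge\rho(K)$, we get \eqref{lambda}. It follows that $\lambda_K^\pm\sim\pi^2/(2K^2)$. Then $\int(h')^2\le(1+o(1))\pi^2/K^2$, and expanding $h$ in sines gives $\|h-e_K\|_2\to0$. On $(0,(1-\eps)K]$ we have $h''=-(\pi^2+o(1))K^{-2}h$ uniformly. Hence $h$ is uniformly asymptotic there to a multiple of $e_K$, and the convergence in $L^2$ shows that the multiple tends to one. In the same way, $h'(0)\sim\sqrt2\pi K^{-3/2}$.

Next we work near the upper end, on $0<y\le K/4$. There $k''=2(\rho^\pm-\lambda)k$ and $k(0)=0$. With $\omega=\sqrt{2\lambda}\sim\pi/K$, Sturm comparison gives $k'/k\ge\omega\cot(\omega y)$. So $k$ is increasing, the function $p=k/k'$ satisfies $p(y)\le2y$, and
\begin{equation}\label{klinear}
k(z)/k(y)\le2z/y\qquad\text{for }z\le y\le K/4.
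\end{equation}
The Riccati equation $p'=1-2(\rho^\pm-\lambda)p^2$, with $p(0)=0$, now gives
\begin{equation}\label{riccati}
-8\int_0^yz^2\rho^+(z)\,dz\le p(y)-y\le Cy^3/K^2.
\end{equation}
In particular, $p(y)\ge2y/3$ for $y\ge y_0$, where $y_0$ does not depend on $K$. Also $p'\ge1-Cp^2$, so $1/p(y)\le1/y+C$. Integrating $k'/k=1/p$ yields $k(y)/k(z)\le C(y/z)^{3/2}$ for $z\le y\le K/4$. Together with \eqref{klinear}, this completes the proof of (b).

For (c), let $k_1$ and $k_2$ be the two functions to be compared, with eigenvalues $\lambda_1$ and $\lambda_2$. Differentiating their Wronskian and using \eqref{klinear}, we get for $y\le K/5$,
\[
\big|(\log(k_1/k_2))'(y)\big|\le\frac{8}{y^2}\int_0^yz^2\big(\rho^+(z)-\rho^-(z)+|\lambda_1-\lambda_2|\big)\,dz\le\frac{C\log^2(2+y)}{(1+y)^2}+o(K^{-2})\,y.
\]
Here we used \eqref{Qdiff}. By (b), the ratio $k_1/k_2$ tends to one at $y=K/5$. It is therefore bounded above and below on $(0,K/5]$, and it tends to one when $y\to\infty$. By \eqref{riccati}, we have $p(y)\sim y$ for $1\ll y\ll K$, and so $k(y')/k(y)\sim y'/y$ if in addition $y'\asymp y$. This proves (c) when $K-x\ll K$. When $K-x\asymp K$, it follows from (b). The general case follows by taking subsequences.

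We return to (a). Using $h_K^-$ as a test function, together with (b) and \eqref{Qdiff}, we get
\[
0\le\lambda_K^+-\lambda_K^-\le\int(Q_K^+-Q_K^-)(h_K^-)^2\le CK^{-3}\log^2K.
\]
For $K<K'$, the functions $k_K^+$ and $k_{K'}^+$ solve equations with the same potential. Integrating the derivative of their Wronskian over $(0,K)$ gives
\[
2\big(\lambda(K)-\lambda(K')\big)\int_0^Kk_K^+k_{K'}^+=(h_K^+)'(0)\,h_{K'}^+(K'-K)\sim2\pi^2(K'-K)/K^3.
\]
The integral tends to one, which proves \eqref{lambdadiff}.

For (d), let $\mathcal L$ be the operator, and put $v=\cS_T(f-\langle h,f\rangle h)$ and $\tilde v=(\mathcal L-\lambda)v$. The second eigenvalue of $\mathcal L$ is at least $2\pi^2/K^2$. Comparison with the heat kernel shows that $\cS_{K^2}$ has norm at most $K^{-1/2}$ from $L^2$ to $L^\infty$. By the spectral theorem,
\[
\|\tilde v\|_\infty\le CK^{-5/2}e^{-\lambda T-T/K^2}\|f\|_2.
\]
The function $r=v/h$ satisfies $(h^2r')'=-2h\tilde v$, and $h^2r'$ vanishes at both endpoints. Hence
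\[
|r'(x)|\le2\|\tilde v\|_\infty\,h(x)^{-2}\min\Big(\int_0^xh,\int_x^Kh\Big).
\]
For $x\le4K/5$, this is at most $CK^{3/2}\|\tilde v\|_\infty$ by (b). For $y=K-x\le K/5$, it is at most $2\|\tilde v\|_\infty\,y/k(y)\le CK^2y^{-1/2}\|\tilde v\|_\infty$. So $\int_0^K|r'|\le CK^{5/2}\|\tilde v\|_\infty$. Since $\int h^2r=0$, the function $r$ vanishes somewhere, and (d) follows.
\end{proof}

\section{The motion of the front}\label{frontsec}

We abbreviate $L=L_t$ and $\theta=\theta_t$. For a function $f$ and a number $A>0$, both depending on $t$, we write $f\simeq A$ if $\|f/A-e_L\|_2\to0$. Suppose $f\simeq A$ and $K\sim L$. Since $\cS_T^{K,\pm}$ has norm $e^{-\lambda_K^\pm T}$ on $L^2$, parts (b) and (d) of Lemma \ref{lem:spec} give
\begin{align}
\cS_T^{K,\pm}f&\simeq Ae^{-\lambda_K^\pm T}&&\text{for any }T\ge0,\label{prop1}\\
\cS_T^{K,\pm}f&=(1+o(1))Ae^{-\lambda_K^\pm T}h_K^\pm&&\text{uniformly on $(0,K)$, if }T\gg L^2.\label{prop2}
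\end{align}

\begin{Prop}\label{prop:front}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] We have $\ell_t\sim L$, and $\ell_{t+T}-\ell_t\sim\pi^2T/(2L^2)$ if $L^2\log L\ll T\ll t$.
\item[(b)] We have $w_t\simeq n_t$ and $\log n_t=-\ell_t+O(\log t)$.
\item[(c)] If $0\le T=O(\theta)$, then $\log(n_t/n_{t+T})=\int_t^{t+T}\lambda(\ell_s)\,ds+o(1)$.
\item[(d)] If $\ell_t\le K\sim L$, then $w_t\le Cn_th_K^-+e^{-K}$ on $(0,K)$.
\item[(e)] If $0\le T=O(\theta)$, then $\ell_{t+T}-\ell_t\le C(1+T/L^2)$.
\item[(f)] If $x>0$ and $\ell_t-x\to\infty$, then $w_t(x)\sim n_th_{\ell_t}^+(x)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $K'\ge\ell_{t+T}$ and $s\in[t,t+T]$. By \eqref{compare}, \eqref{steep} and \eqref{Qchoice}, the potential $g(u(s,\cdot))$ is at most $Q_{\ell_t}^+$ on $(0,\ell_t)$ and at least $Q_{K'}^-$ on $(0,K')$. Since $w_s(x)\le e^{-x}$, Lemma \ref{lem:FK} gives
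\begin{equation}\label{sandwich}
\cS_T^{\ell_t,+}w_t\le w_{t+T}\le\cS_T^{K',-}w_t+r_{K'},
\end{equation}
where $r_{K'}(x)=(x/K')e^{-K'}$ for $x\le K'$ and $r_{K'}(x)=e^{-x}$ for $x>K'$. By \eqref{wbounds} and Lemma \ref{lem:spec}(b),
\begin{equation}\label{poly}
\log n_t=-\ell_t+O(\log\ell_t),\qquad\langle h_K^\pm,w_t\rangle\ge C^{-1}\ell_t^{-1/2}e^{-\ell_t}\quad\text{if }K\sim\ell_t.
\end{equation}

\underline{Step 1.} Let $K=\ell_t$ and $K^2\log K\ll T\ll K^3$. By \eqref{poly}, the error term in Lemma \ref{lem:spec}(d) is negligible, so
\begin{equation}\label{lowstep}
w_{t+T}\ge(1+o(1))e^{-\lambda_K^+T}\langle h_K^+,w_t\rangle h_K^+.
\end{equation}
Taking norms gives $\ell_{t+T}\le\ell_t+\lambda_K^+T+O(\log K)$, and in particular $\ell_{t+T}\sim K$. With $K'=\ell_{t+T}+\log^2K$, we get in the same way
\begin{equation}\label{upstep}
w_{t+T}\le(1+o(1))e^{-\lambda_{K'}^-T}\langle h_{K'}^-,w_t\rangle h_{K'}^-+r_{K'},
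\end{equation}
and $\|r_{K'}\|_2=o(n_{t+T})$. Hence $\ell_{t+T}\ge\ell_t+\lambda_{K'}^-T-O(\log K)$. We conclude that $\ell_{t+T}-\ell_t\sim\pi^2T/(2\ell_t^2)$, or equivalently $\ell_{t+T}^3-\ell_t^3\sim c^3T$. Summing over consecutive intervals gives $\ell_t\sim L$, and (a) follows.

\underline{Step 2.} Take $T=L^2\log^2L$ in \eqref{lowstep} and \eqref{upstep}. Then $K'-K=O(\log^2L)$, so $(\lambda_K^+-\lambda_{K'}^-)T\to0$ by Lemma \ref{lem:spec}(a). The two scalar products are also asymptotically equal. Indeed, $h_{K'}^-/h_K^+\to1$ uniformly on $(0,K-\log^3L]$ by Lemma \ref{lem:spec}(c). The remaining values of $x$ contribute at most $L^{-3/2}(\log L)^Ce^{-K}$ to each product, by \eqref{wbounds} and Lemma \ref{lem:spec}(b), and this is negligible by \eqref{poly}. Thus $w_{t+T}$ lies between two functions that are $\simeq A$ for the same $A$. It follows that $w_{t+T}\simeq n_{t+T}$. Every large time is of the form $t+T$, so (b) holds.

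\underline{Step 3.} Let $T=O(\theta)$ and $K'=\ell_{t+T}+\log^2L$. By \eqref{sandwich}, (b) and \eqref{prop1},
\[
\lambda_{K'}^-T-o(1)\le\log(n_t/n_{t+T})\le\lambda(\ell_t)T+o(1).
\]
By Lemma \ref{lem:spec}(a), we have $\lambda_{K'}^-T=\lambda(\ell_{t+T})T+o(1)$. Apply these bounds on each of $N$ equal subintervals of $[t,t+T]$. The two resulting Riemann sums for $\int\lambda(\ell_s)\,ds$ differ by $(\lambda(\ell_t)-\lambda(\ell_{t+T}))T/N=O(1/N)$. Letting $N\to\infty$ proves (c). Part (d) follows from \eqref{sandwich} on the time interval $[t-2K^2,t]$, together with Lemma \ref{lem:spec}(d) and the bound $n_{t-2K^2}\le Cn_t$.

\underline{Step 4.} Fix $d$ with $e^{-d}\le\bq/4$. Part (d), with $K=\ell_t+d$ and $x=\ell_t$, gives $e^{-\ell_t}\le Cn_tk_{\ell_t+d}^-(d)$. Now let $T=AL^2$, where $A$ is a large constant. By \eqref{sandwich}, (b) and parts (c) and (d) of Lemma \ref{lem:spec},
\[
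w_{t+T}(\ell_t-d)\ge C^{-1}n_tk_{\ell_t}^+(d)\ge C^{-1}e^{-\ell_t}.
\]
So $u(t+T,\ell_t-d)$ is bounded away from zero, and \eqref{steep} shows that $\ell_{t+T}-\ell_t\le C$. Iterating this bound proves (e).

\underline{Step 5.} Let $y=\ell_t-x\to\infty$, and put $d=y^{1/3}$ and $T=dL^2$. We use \eqref{sandwich} on $[t-T,t]$ with $K'=\ell_t+d$. By (e), both $\ell_{t-T}$ and $K'$ equal $\ell_t+O(d)$. For either of these values of $K$, Lemma \ref{lem:spec}(c) gives $h_K^\pm(x)\sim h_{\ell_t}^+(x)$. Since $(d+\log^2L)T/L^3\to0$, part (c) and Lemma \ref{lem:spec}(a) give $n_{t-T}e^{-\lambda_K^\pm T}\sim n_t$. Finally, $r_{K'}(x)=o(w_t(x))$ by \eqref{wbounds}. Now (f) follows from \eqref{prop2}.
\end{proof}

\begin{Lemma}\label{lem:wave}
For fixed $s\ge0$, we have $u(t-s,\ell_t+z)\to\psi(z)$, locally uniformly in $z$.
\end{Lemma}

\begin{proof}
Let $a=\frac14\log L$ and $v=u(t,\ell_t-a)$. By parts (c), (e) and (f) of Proposition \ref{prop:front} and Lemma \ref{lem:spec}(c), we have $u(t-s-L,\ell_t-a)\sim v$. Start the process from $\ell_t+z$, and stop particles at $\ell_t-a$. By \eqref{crude}, with probability tending to one, no particle is still moving at time $L$. Since $\Phi_{a+z}$ is concave,
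\[
\Phi_{a+z}(v)\le u(t-s,\ell_t+z)\le\Phi_{a+z}\big((1+o(1))v\big)+o(1)\le\Phi_{a+z}(v)+o(1).
\]
Write $v=\psi(z_t-a)$, so that $\Phi_{a+z}(v)=\psi(z_t+z)$. The case $s=z=0$ shows that $z_t\to0$. This gives pointwise convergence, and local uniformity follows from monotonicity in $z$.
\end{proof}

\section{Proof of Proposition \ref{prop:gap}}\label{gapsec}

Let $t_*=\sigma_J\theta$. Define a nonincreasing function $a$ by $a(0)=a_1$, by $a(s)=a_j$ for $\sigma_{j-1}\theta<s\le\sigma_j\theta$, and by $a(s)=0$ for $s>t_*$. Put $b(s)=\ell_{t-s}-a(s)$. The event in the proposition is that no particle visits
\[
\Gamma_2=\{(s,z):s\le t_*,\ z\ge b(s)\}.
\]
We apply Lemma \ref{lem:FK} with this set and with $\Gamma_1=\Gamma_2\cup(\{t\}\times[0,\infty))$. The probability to be computed is $W(0,x)/w_t(x)$. The function $W$ vanishes on $\Gamma_2$, and by Proposition \ref{prop:front}(b),
\begin{equation}\label{terminal}
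W(t_*,\cdot)=w_{t-t_*}\1_{(0,b(t_*))}\simeq n_{t-t_*}.
\end{equation}

We first bound the potential $V(s,z)$ for $s\le t_*$ and $z<b(s)$. Shift the process started from $(s,z)$ upward by $a(s)$. It then becomes part of a process started from $(s,z+a(s))$. If the original process visits $\Gamma_2$ at time $r$, the shifted process has a particle at or above $\ell_{t-r}$ at that time. This particle has descendants alive at time $t$ with probability at least $\bq/2$. Therefore
\[
v_1(s,z)\le(2/\bq)\,u(t-s,z+a(s))\le(2/\bq)\,\psi(z-b(s)).
\]
By \eqref{Qchoice},
\begin{equation}\label{Vup}
V(s,z)\le Q_K^+(z)\qquad\text{if }z<K\le b(s).
\end{equation}

For the other direction, let $\Delta=L^2\log^2L$, and suppose $K\sim L$ and $K\ge b$ on $[s,s+\Delta]$. By \eqref{philow2} and \eqref{late}, the process started from $(s,z)$ reaches $K$ by time $s+\Delta$ with probability at least $\phi_K(z)/2$. If this happens before $t_*$, then $\Gamma_2$ is visited. If it happens after $t_*$, then the process survives until time $t$ with conditional probability at least $\bq/2$. Hence $v_1(s,z)\ge(\bq/4)\phi_K(z)$, and by \eqref{Qchoice},
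\begin{equation}\label{Vlow}
V(s,z)\ge Q_K^-(z).
\end{equation}

Fix a large integer $N$. Let $s_0=0$ and $s_1=y^{1/3}L^2$, and divide $[s_1,t_*]$ into $N$ equal intervals with endpoints $s_1<\dots<s_{N+1}$. For $1\le i\le N+1$, put $T_i=s_i-s_{i-1}$ and
\[
K_i^+=\inf_{[s_{i-1},s_i]}b,\qquad K_i^-=\sup_{[s_{i-1},s_i+\Delta]}b.
\]
By Lemma \ref{lem:FK}, \eqref{Vup} and \eqref{Vlow},
\[
\cS_{T_i}^{K_i^+,+}W(s_i,\cdot)\le W(s_{i-1},\cdot)\le\cS_{T_i}^{K_i^-,-}W(s_i,\cdot).
\]
We compose these inequalities, starting from \eqref{terminal}. We use \eqref{prop1} for $i\ge2$, and \eqref{prop2} for $i=1$. This bounds $W(0,x)$ from below (with the sign $+$) and from above (with the sign $-$) by
\begin{equation}\label{twosided}
(1+o(1))\,n_{t-t_*}\exp\Big(-\sum_i\lambda_{K_i^\pm}^\pm T_i\Big)h_{K_1^\pm}^\pm(x).
\end{equation}

It remains to evaluate \eqref{twosided}. By Proposition \ref{prop:front}(e), we have $K_1^\pm=\ell_t-a_1+O(y^{1/3})$. Lemma \ref{lem:spec}(c) then gives
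\[
h_{K_1^\pm}^\pm(x)\sim(1-a_1/y)\,h_{\ell_t}^+(x).
\]
For large $t$, at most $3J$ of the intervals $[s_{i-1},s_i+\Delta]$ contain a jump of $a$. For these, $K_i^--K_i^+=O(\sqrt L)$, and for the others, $K_i^--K_i^+=O(\sqrt L/N)$. Since $\pi^2\theta/L^3=2/\sqrt L$, Lemma \ref{lem:spec}(a) yields
\begin{align*}
\sum_i\lambda_{K_i^\pm}^\pm T_i&=\int_0^{t_*}\lambda(b(s))\,ds+O(1/N)+o(1)\\
&=\int_0^{t_*}\lambda(\ell_{t-s})\,ds+2\sum_{j=1}^J(\sigma_j-\sigma_{j-1})\frac{a_j}{\sqrt L}+O(1/N)+o(1).
\end{align*}
On the other hand, by parts (c) and (f) of Proposition \ref{prop:front},
\[
w_t(x)\sim n_{t-t_*}\exp\Big(-\int_0^{t_*}\lambda(\ell_{t-s})\,ds\Big)h_{\ell_t}^+(x).
\]
We divide \eqref{twosided} by this expression, let $t\to\infty$, and then let $N\to\infty$. \qed

\section{The all-time maximum}\label{maxsec}

We first rule out a late maximum.

\begin{Lemma}\label{lem:late}
Suppose $y=\ell_t-x\to\infty$. For fixed $\sigma>0$,
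\begin{equation}\label{latemax}
\P_x\Big(\sup_{s\ge\sigma\theta}M(s)\ge\ell_t-\sigma\sqrt L/2\,\Big|\,\zeta>t\Big)\to0.
\end{equation}
If $0\le a\ll\min(y,\sqrt L)$, then
\begin{equation}\label{nohit}
\P_x(\MM\ge\ell_t-a\,|\,\zeta>t)\to0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $K=\ell_t+\log^2L$. By Lemma \ref{lem:hit}, the unconditioned probability of the event in \eqref{latemax} is at most
\[
C\,\frac xK\,e^{x-\ell_t}\Big(e^{-\log^2L}+e^{\sigma\sqrt L/2-\pi^2\sigma\theta/(2K^2)}\Big).
\]
Since $\pi^2\theta/(2K^2)\sim\sqrt L$, this is $o(u(t,x))$ by \eqref{wbounds}. For \eqref{nohit}, combine \eqref{latemax} with the case $J=1$ of Proposition \ref{prop:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We showed in Proposition \ref{prop:front} that $\ell_t\sim L$.

\underline{Case 1.} Let $\Pi$ be a Poisson process of intensity $2$ on $(0,\infty)^2$, and let
\[
\cD(\sigma)=\inf\{a:(\sigma',a)\in\Pi\text{ for some }\sigma'\le\sigma\},
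\]
with $\cD(0)=\infty$. Proposition \ref{prop:gap} says that the finite-dimensional distributions of $(D(\sigma\theta)/\sqrt L)_{\sigma>0}$ converge to those of $\cD$. The function $\sigma+\cD(\sigma)$ has a unique minimizer $\sigma^*$, where $(\sigma^*,a^*)$ is the point of $\Pi$ with the smallest sum of coordinates. The triangle $\{\sigma+a\le r\}$ has mass $r^2$, and given $\sigma^*+a^*=r$, the point is uniform on its hypotenuse. So $(\sigma^*+a^*,\sigma^*)$ has the law of $(R,UR)$.

Because $\ell_t-\ell_{t-s}$ is nondecreasing in $s$, we have
\[
\ell_t-\max_{r\le s}M(r)\le\ell_t-\ell_{t-s}+D(s)\le\ell_t-M(s).
\]
Fix $\bar\sigma>0$, and let $f_t(\sigma)=(\ell_t-\ell_{t-\sigma\theta}+D(\sigma\theta))/\sqrt L$. The minimum of $f_t$ on $[0,\bar\sigma]$ is then $(\ell_t-\max_{s\le\bar\sigma\theta}M(s))/\sqrt L$. Moreover, if $s$ maximizes $M$ on $[0,\bar\sigma\theta]$, then $s/\theta$ is a minimizer of $f_t$.

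By Proposition \ref{prop:front}(a), we have $(\ell_t-\ell_{t-\sigma\theta})/\sqrt L\to\sigma$ locally uniformly. By Skorokhod's representation theorem, we may suppose that almost surely $f_t(\sigma)\to\sigma+\cD(\sigma)$ for all rational $\sigma>0$. Since $D$ is monotone and $\cD$ is right-continuous, we also have $\liminf f_t(\sigma_t)\ge\sigma+\cD(\sigma)$ whenever $\sigma_t\to\sigma$. On the event $\sigma^*+a^*<\bar\sigma/2$, the minimum and the minimizers of $f_t$ on $[0,\bar\sigma]$ therefore converge to $\sigma^*+a^*$ and $\sigma^*$. By \eqref{latemax}, times after $\bar\sigma\theta$ do not affect the maximum on this event, with probability tending to one. Letting $\bar\sigma\to\infty$ proves case 1.

\underline{Cases 2 and 3.} Here $y\to\infty$ and $y=O(\sqrt L)$. Fix $A>0$, and put $s_*=Ay^2$, $t'=t-s_*$ and $K=\ell_t+y^{1/3}$. By Proposition \ref{prop:front}, we have $\ell_{t'}=\ell_t+O(1)$ and $n_{t'}\sim n_t$.

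We define a process with a spine, with law $\tilde\P$. Up to time $s_*$, the spine moves as a Brownian motion $B$ started from $x$. It branches at rate $(m+1)\beta$ with the size-biased offspring law, and one child continues as the spine. Every other child starts an independent copy of the original process, which we call a \emph{side tree}. At time $s_*$, the spine starts a copy of the original process conditioned to survive for time $t'$, which we call the \emph{final tree}.

On the event $\zeta>t$, some particle alive at time $s_*$ has descendants at time $t$. By the many-to-one formula for the whole process \cite{HR}, for any event $E$ determined by $(\MM,\mm)$,
\begin{equation}\label{spine}
\P_x(E,\ \MM<K\,|\,\zeta>t)\le\tilde\E[\1_E\,\Lambda_t],\qquad\Lambda_t=\frac{w_{t'}(B_{s_*})}{w_t(x)}\1_{B\in(0,K)\text{ on }[0,s_*]}.
\end{equation}
The process $Y_r=(\ell_t-B_{ry^2})/y$ is a Brownian motion started from $1$. By Proposition \ref{prop:front}(f) and Lemma \ref{lem:spec}(c), we have $w_{t'}(\ell_t-zy)/w_t(x)\to z$ for each $z>0$. By \eqref{wbounds}, we have $e^{-K}=o(w_t(x))$. Proposition \ref{prop:front}(d) and parts (b) and (c) of Lemma \ref{lem:spec} then give $\Lambda_t\le C(1+|Y_A|)^{3/2}$. By dominated convergence,
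\[
\tilde\E\big|\Lambda_t-Y_A\1_{Y>0\text{ on }[0,A]}\big|\to0.
\]
Let $\hat\P$ be the probability measure with density $Y_A\1_{Y>0\text{ on }[0,A]}$ with respect to $\tilde\P$. Under $\hat\P$, the process $Y$ is a three-dimensional Bessel process on $[0,A]$. The spine reaches the origin with probability tending to zero, and we ignore this event. Since $\phi_K(x)\le e^{x-K}=o(u(t,x))$, inequality \eqref{spine} gives $\P_x(E\,|\,\zeta>t)\le\hat\P(E)+o(1)$ uniformly in $E$. So the two laws of $(\MM,\mm)$ are at total variation distance $o(1)$, and we may work under $\hat\P$.

Let $(\MM_1,\mm_1)$ be the height and time of the maximum over the spine and the side trees, and let $(\MM_2,\mm_2)$ be the same pair for the final tree. Fix $\delta>0$. The expected number of branching events on the spine with more than $e^{\delta y/2}$ children is $\beta Ay^2\E[\xi;\xi>e^{\delta y/2}]$, which tends to zero by (H$_2$). The other branching events produce on average at most $CAy^2e^{\delta y/2}$ side trees. Each of these rises more than $\delta y$ above its birthplace with probability at most $e^{-\delta y}$. With probability tending to one, then, no side tree rises more than $\delta y$ above its birthplace.

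On this event, $\MM_1$ is within $\delta y$ of the maximum of the spine. It is attained either by the spine or by a side tree born when the spine was within $\delta y$ of its maximum. Condition on the spine, its branching events, and the maxima of all the side trees. This determines which tree attains $\MM_1$. By Lemma \ref{lem:time}, that tree takes longer than $\delta y^2$ to do so with conditional probability at most $\sqrt\delta$. Since $\delta$ is arbitrary and $Y$ has a unique minimizer on $[0,A]$, we get
\begin{equation}\label{fast}
\Big(\frac{\ell_t-\MM_1}{y},\frac{\mm_1}{y^2}\Big)-\Big(\min_{[0,A]}Y,\ \operatorname*{arg\,min}_{[0,A]}Y\Big)\to0\qquad\text{in probability.}
\end{equation}

By a diagonal argument, the total variation estimate and \eqref{fast} remain true if $A\to\infty$ slowly enough, with $A\le\log y$. By Williams' decomposition \cite{williams}, the overall minimum of a three-dimensional Bessel process started from $1$ is uniform on $[0,1]$. Given this minimum, the path up to the minimizer is a Brownian motion run until it first hits that level. The first pair in \eqref{fast} therefore converges in law to $(U',T')$.

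The final tree starts at distance $y'=yY_A+O(1)$ below $\ell_{t'}$, and $y'/y\to\infty$ in probability. Given its starting point, it is independent of the spine and the side trees. In case 3, we apply \eqref{nohit} to the final tree with $a=2y$. This shows that $\MM_2<\MM_1$ with probability tending to one, which proves case 3. In case 2, we apply case 1 to the final tree. Since $s_*\ll\theta$, the pair $((\ell_t-\MM_2)/\sqrt L,\mm_2/\theta)$ converges to $(R,UR)$, jointly with the pair in \eqref{fast} and independently of it. Case 2 follows, because $\MM=\max(\MM_1,\MM_2)$, $y^2\ll\theta$ and $\P(R=\kappa U')=0$.

\underline{Case 4.} We construct the process by shifting the free process by $x$ and killing particles at the origin. By the many-to-one formula, the free process has a particle in $[0,\infty)$ after time $T$ with probability at most $e^{-K}+\P_0(B<K\text{ on }[0,T])$, for any $K>0$. So its maximum is attained at a finite time. Let $\mathcal G_a$ be generated by the free process stopped at $-a$. With probability tending to one as $a\to\infty$, the stopped process attains the maximum $\MM^\circ$ at time $\mm^\circ$. On that event, $(\MM-x,\mm)=(\MM^\circ,\mm^\circ)$ whenever $x>a$.

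Fix $a$, and let $s_1,\dots,s_{\cN_a}$ be the times at which particles are stopped. Once $t$ exceeds the lifetime of the stopped process and $x>a$,
\[
\P_x(\zeta>t\,|\,\mathcal G_a)=1-\prod_{i=1}^{\cN_a}\big(1-u(t-s_i,x-a)\big).
\]
We claim that this converges almost surely to $\Psi_{z,a}$. For finite $z$, this is Lemma \ref{lem:wave}. For $z=\infty$, each $u(t-s_i,x-a)$ tends to $\bq$, because it is bounded below by \eqref{steep} and above by the probability that the free process is alive at time $t-s_i$. Since $\Psi_{z,a}\to\Psi_z$ in $L^1$ as $a\to\infty$, we conclude that
\[
\P_x\big((\MM-x,\mm)\in E,\ \zeta>t\big)\to\E^\circ\big[\Psi_z;\,(\MM^\circ,\mm^\circ)\in E\big],
\]
uniformly over Borel sets $E$. Dividing by $u(t,x)\to\psi(z)$ finishes the proof.
\end{proof}

\section{Optimality of the moment conditions}\label{optsec}

We no longer assume (H$_2$). The first lemma shows that the conditioned process cannot stay well below the front.

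\begin{Lemma}\label{lem:nec1}
Fix $x>0$. If $\MM/L_t\to1$ in probability conditional on $\zeta>t$, then $\limsup\ell_t/L_t\le1$.
\end{Lemma}

\begin{proof}
Suppose instead that $\ell_s\ge\gamma^3L_s$ along a sequence $s\to\infty$, for some $\gamma>1$. Put $K=\gamma L_s$, $t=\gamma s$ and $T=t-s$. Then $\ell_s\ge\gamma^2K$, $T\asymp K^3$ and $K=\gamma^{2/3}L_t$. We will show that $\P_x(\MM<K\,|\,\zeta>t)\to0$, which contradicts the hypothesis.

Let $\mu$ and $h$ be the principal Dirichlet eigenvalue and normalized eigenfunction for the potential $Q=g(\phi_K)$ on $(0,K)$. Let $\tilde\mu$ be the principal eigenvalue for the potential $\tilde Q=g(u(s,\cdot))$ on $(0,\gamma K)$, with eigenfunction $\tilde h$ normalized by $\tilde h'(0)=1$. By \eqref{harnack}, uniformly for $0<z\le\gamma K$,
\begin{equation}\label{flat}
(z\wedge1)e^{-o(K)}\le w_s(z)/w_s(1)\le e^{o(K)}.
\end{equation}

Apply Lemma \ref{lem:FK} on the time interval $[0,T]$, with $\Gamma_2=[0,\infty)\times[K,\infty)$ and $\Gamma_1=\Gamma_2\cup(\{t\}\times[0,\infty))$. The potential is at least $Q$, and $W(T,\cdot)\le w_s$. A Dirichlet semigroup with nonnegative potential has norm at most one from $L^2$ to $L^\infty$ at time $1$. Hence
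\begin{equation}\label{nec-up}
e^{-x}\P_x(\MM<K,\ \zeta>t)\le e^{-\mu(T-1)}\|w_s\|_{L^2(0,K)}\le e^{-\mu T+o(K)}w_s(1).
\end{equation}

By \eqref{steep}, the potential $\tilde Q$ tends to zero uniformly, and so $\tilde\mu\to0$. The equation $\tilde h''=2(\tilde Q-\tilde\mu)\tilde h$ then gives $\tilde h(x)\to x$ and $\tilde h(z)\le(z\wedge1)e^{o(K)}$. By \eqref{flat}, we have $w_s\ge e^{-o(K)}w_s(1)\tilde h$. Since $g(u(r,\cdot))\le\tilde Q$ for $r\ge s$, Lemma \ref{lem:FK} gives
\begin{equation}\label{nec-low}
w_t(x)\ge e^{-\tilde\mu T-o(K)}w_s(1).
\end{equation}

We now compare the eigenvalues. For $1/K\le z\le K$, we have $\ell_s-\gamma z\ge(K-z)+(\gamma-1)K$. Taking $\eps$ small, and using \eqref{harnack} with $x'=\ell_s$ and then \eqref{philow}, we get for large $s$
\[
u(s,\gamma z)\le C_\eps e^{-(1-\eps)(\ell_s-\gamma z)}\le\phi_K(z).
\]
So $\tilde Q(\gamma z)\le Q(z)$ in this range. Also $\int_0^{1/K}h^2\le K^{-2}\int(h')^2$ and $\int(h')^2\ge\pi^2/K^2$. The test function $h(\cdot/\gamma)$ therefore gives
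\[
\tilde\mu\le\frac1{2\gamma^2}\int(h')^2+\int Qh^2+C\int_0^{1/K}h^2\le\mu-\frac{1}{CK^2}.
\]
The ratio of \eqref{nec-up} to \eqref{nec-low} is thus at most $e^{-T/(CK^2)+o(K)}$, which tends to zero.
\end{proof}

\begin{Lemma}\label{lem:nec2}
If $\limsup\ell_t/L_t\le1$, then {\rm(H$_2$)} holds.
\end{Lemma}

\begin{proof}
Fix $0<\eps<1/3$ and an integer $N$, and let $t_j=jt/N$. For $2\le j\le N$, put $K=(1+\eps)L_{t_j}$, which exceeds $\ell_{t_j}$ for large $t$. By \eqref{compare}, \eqref{philow} and \eqref{gG}, for $r\le t_j$ and $1\le z\le K$,
\[
g(u(r,z))\ge g\big((\bq/2)\phi_K(z)\big)\ge\tfrac12\rho(3K)\ge\tfrac12\rho(4L_t)=:\eta.
\]
If $f(0)=0$, then $\int_0^1f^2\le\frac12\int(f')^2$. Hence the principal Dirichlet eigenvalue $\mu_j$ for the potential $\eta\1_{z\ge1}$ on $(0,K)$ satisfies
\[
\mu_j\ge(1-\eta)\frac{\pi^2}{2K^2}+\eta\ge\frac{\pi^2}{2K^2}+\frac\eta2
\]
for large $t$. As in \eqref{sandwich} and \eqref{nec-up},
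\[
w_{t_j}(1)\le Ce^{-\mu_jt/N}n_{t_{j-1}}+e^{-K}.
\]
By \eqref{harnack}, we have $w_{t_j}(1)\ge e^{-\ell_{t_j}-o(L_t)}\gg e^{-K}$ and $n_{t_{j-1}}\le e^{-\ell_{t_{j-1}}+o(L_t)}$. So $\ell_{t_j}-\ell_{t_{j-1}}\ge\mu_jt/N-o(L_t)$. Summing over $j$ gives
\[
\frac{\ell_t}{L_t}\ge\frac{1}{(1+\eps)^2}\cdot\frac1{3N}\sum_{j=2}^N\Big(\frac jN\Big)^{-2/3}+\Big(1-\frac1N\Big)\frac{t\rho(4L_t)}{4L_t}-o(1).
\]
The first term on the right tends to one as $N\to\infty$ and $\eps\to0$. It follows that $t\rho(4L_t)/L_t\to0$, which says that $\rho(y)=o(y^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
Part 1 follows from case 1 of Theorem \ref{th:main} and from Lemmas \ref{lem:nec1} and \ref{lem:nec2}.

For part 2, both \eqref{MS} and (H$_{5/2}$) imply (H$_2$), the former by part 1. So we may assume (H$_2$). By case 1 of Theorem \ref{th:main}, the convergence \eqref{MS} for fixed $x$ is equivalent to $\ell_t-L_t=o(t^{1/6})$, and this estimate implies \eqref{MS} whenever $L_t-x\gg t^{1/6}$. It remains to show that the estimate is equivalent to (H$_{5/2}$).

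Cover $[1,t]$ by consecutive intervals of the form $[s,s+\theta_s]$, shortening the last one. There are $O(t^{1/6})$ of them. Summing Proposition \ref{prop:front}(c) over these intervals, and using Proposition \ref{prop:front}(b), we get
\[
\ell_t=\int_1^t\lambda(\ell_s)\,ds+o(t^{1/6}).
\]
Let $\delta(K)=\lambda(K)-\pi^2/(2K^2)$. Since $dL_t/dt=\pi^2/(2L_t^2)$,
\begin{equation}\label{integral}
\ell_t-L_t=I_t+\int_1^t\delta(\ell_s)\,ds+o(t^{1/6}),\qquad I_t=\frac{\pi^2}{2}\int_1^t\big(\ell_s^{-2}-L_s^{-2}\big)\,ds.
\end{equation}

Suppose (H$_{5/2}$) holds. Then $\delta(K)=o(K^{-5/2})$ by \eqref{lambda}, so $\ell_t-L_t=I_t+r_t$ with $r_t=o(t^{1/6})$. The derivative of $I_s$ has the opposite sign to $\ell_s-L_s$. Hence $|I_s|$ is decreasing whenever $|I_s|>|r_s|$. It follows that $|I_t|\le\sup_{1\le s\le t}|r_s|$, and so $\ell_t-L_t=o(t^{1/6})$.

Conversely, suppose $\ell_t-L_t=o(t^{1/6})$. Then $|I_t|\le C\int_1^t|\ell_s-L_s|s^{-1}\,ds=o(t^{1/6})$. By \eqref{lambda} and \eqref{integral},
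\[
(t-1)\rho(\ell_t)\le\int_1^t\delta(\ell_s)\,ds+O(1)=o(t^{1/6}).
\]
Since $\ell_t$ is continuous and $\ell_t\sim ct^{1/3}$, this gives $\rho(y)=o(y^{-5/2})$, which is (H$_{5/2}$).
\end{proof}

\end{document}
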